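\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\title{Unbiased and Efficient Synthetic Controls for\\ Stepped Wedge Trials without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Kennedy-Shaffer, De Gruttola and Lipsitch proved that their synthetic control estimator for stepped wedge trials is unbiased when cluster outcomes are symmetrically distributed. We show that this condition cannot simply be dropped. With $n$ donors and $T\ge3$ pre-intervention periods, the worst-case bias for bounded histories and a linear regression has exact order $n^{-2/(T-1)}$. Without linearity, it approaches the whole range of the outcome when $T\ge4$. We then give a different choice of nonnegative weights for which randomization alone ensures exact unbiasedness. This holds for any number of clusters, any outcome distribution and any pattern of treatment effects. Unbiasedness has no asymptotic cost. For independent, identically distributed clusters with finite variances, the estimator attains the variance bound for all unbiased estimators as the number of clusters per sequence grows, with no smoothness condition. For fixed bounded potential outcomes, it is asymptotically at least as precise as the best Lipschitz adjustment for past outcomes chosen in hindsight.

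\medskip\noindent
\textbf{Keywords:} Stepped wedge, synthetic control, design-based inference, post-stratification, semiparametric efficiency

\section{Background}

In a stepped wedge trial, clusters adopt an intervention in random order, so the analysis must separate the intervention from calendar time. Mixed effects models do this parametrically \cite{HH}. Comparisons within periods avoid the model but can be imprecise \cite{Thompson}. Kennedy-Shaffer, De Gruttola and Lipsitch \cite{KDL} proposed to recover precision with synthetic controls \cite{ADH}. Each treated cluster is compared with the convex combination of untreated clusters that best fits its history. Their Theorem 1 states that this combination is unbiased for the mean control outcome if the clusters are symmetrically distributed about a common mean and uncorrelated (the proof uses independence). Their Theorem 2 deduces unbiasedness for a common treatment effect, provided that the comparisons are averaged with weights independent of the outcomes. Symmetry is restrictive, since proportions and counts are usually skewed.

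Much of the later theory of synthetic controls relies on a model for the outcomes \cite{BFR,FP}. The closest work that does not is by Bottmer et al.\ \cite{BISW}. They showed that synthetic controls can be biased under random assignment. In their example, which has as many periods as units, the bias approaches the whole range of the outcome. They removed the bias by requiring the matrix of donor weights to be doubly stochastic. That correction can be applied to one target cluster and its donors in a stepped wedge trial. Its precision guarantee is a comparison with the difference in means over many periods.

Precision has been studied separately. Roth and Sant'Anna \cite{RS} found the best linear adjustment for past outcomes under randomized staggered adoption. Their feasible estimator is asymptotically unbiased, and they leave design-based semiparametric efficiency for future work. Lyu and Wang \cite{LW} use machine learning to adjust for baseline covariates in stepped wedge trials. In parallel-arm trials, leave-one-out estimation \cite{WG} and conditional cross-fitting \cite{LSLD} make flexible adjustment exactly unbiased. These estimators are not in general differences of convex combinations of outcomes, and conditional cross-fitting needs at least two units in each arm.

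We construct a synthetic control estimator that has convex weights, is exactly unbiased even with one cluster per sequence, and is asymptotically efficient. The construction draws on post-stratification \cite{MSY}, successive sorting into blocks of equal size \cite{Gessaman}, and the random start of Lahiri's circular systematic sampling \cite{Cochran}. The variance argument is related to those for fine stratification at the design stage \cite{BLST,Cytrynbaum}. The main observation is that a random start makes every block an equal-probability sample of the clusters, even conditionally on all the block counts. The weights may therefore depend on these counts in any way, and blocks without donors cause no bias.

Section \ref{Methods} defines the estimator. Section \ref{Results} describes its properties and the bias of the original estimator, and Section \ref{Discussion} discusses limitations. Formal statements and proofs are in the appendices.

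\section{Methods}\label{Methods}

\subsection{Setting and notation}\label{Setting}

There are $I\ge2$ clusters and $J$ periods. Cluster $i$ has outcome $Y_{i,j}$ in period $j$, and $j_i\in\{0,\dots,J\}$ is its last period on control. Write
\[
S_s=\{i:j_i=s\},\qquad R_t=\{i:j_i\ge t\},\qquad n_s=|S_s|,\qquad N_t=|R_t|.
\]
Thus $S_s$ is a sequence of the trial and $R_t$ is the set on control in period $t$.

Each cluster has potential outcomes $Y^\infty_{i,j}$ under control and $Y^s_{i,j}$, $j>s$, under crossover after period $s$. We observe $Y_{i,j}=Y^\infty_{i,j}$ for $j\le j_i$ and $Y_{i,j}=Y^{j_i}_{i,j}$ otherwise. This excludes anticipation and interference between clusters. Let $W_i$ be the vector of all potential outcomes of cluster $i$, and let $W=(W_1,\dots,W_I)$. The sizes $n_s$ are fixed, and the allocation is uniformly random and independent of $W$. These are the only standing assumptions.

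The history of cluster $i$ is $H_{i,t}=(Y^\infty_{i,1},\dots,Y^\infty_{i,t})$, with $H_{i,0}$ empty. We drop the index $i$ for a generic cluster. For a cluster-level variable $f$, let $\av f_A$ be its average over a set $A$ of clusters and $\av f$ its average over all clusters.

The period-$j$ effect of crossing over after period $s$ is $\beta_{s,j}=\av{Y^s_j-Y^\infty_j}$. More generally, we consider
\begin{equation}\label{estimand}
\theta_W=\sum_{s<j}c_{s,j}\av{Y^s_j}+\sum_j c_{\infty,j}\av{Y^\infty_j}
\end{equation}
for fixed coefficients, with $c_{s,j}=0$ if $n_s=0$ and $c_{\infty,j}=0$ if $N_j=0$.

\subsection{Existing methods for comparison}

For a target $i\in S_s$ and a period $j>s$ with $N_j>0$, the synthetic control of \cite{KDL} is $Z^{LS}_{i,j}=\sum_{m\in R_j}v_mY_{m,j}$. The weights are nonnegative, sum to one, and minimize
\begin{equation}\label{MSPE}
\mathrm{MSPE}(v)=\Big\|H_{i,s}-\sum_{m\in R_j}v_mH_{m,s}\Big\|^2.
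\end{equation}
We call it the least squares synthetic control.

Our benchmark for precision is a class of adjusted estimators. Let $\T=\{t:n_t>0,\ N_{t+1}>0\}$. For functions $g_t$ of $H_t$, put
\begin{equation}\label{adjusted}
\hat\theta_g=\sum_{s<j}c_{s,j}\av{Y^s_j}_{S_s}+\sum_jc_{\infty,j}\av{Y^\infty_j}_{R_j}
-\sum_{t\in\T}\big(\av{g_t}_{S_t}-\av{g_t}_{R_t}\big).
\end{equation}
The differences $\av\cdot_{S_u}-\av\cdot_{R_u}$ with $u\in\T$, $u\ge t$, span all contrasts between the sequences on control in period $t$. Linear $g_t$ therefore give the class of Roth and Sant'Anna \cite{RS}. That class includes the within-period estimator and the controls-only crossover estimator of \cite{KDL}, on the difference scale and with fixed weights.

\subsection{Rotated synthetic control method}\label{Method}

Fix an integer $L\ge1$.

\begin{enumerate}
\item \emph{Form blocks.} The only block of level $0$ is the set of all clusters. For $t=1,\dots,J$ and each block $B$ of level $t-1$, consider the \emph{pool} $B\cap R_t$, of size $M$. If $M>0$, place its members around a circle in increasing order of $Y_{i,t}$. Choose one of the $M$ positions uniformly at random, independently for each pool. Starting there, cut the circle into $\min(L,M)$ consecutive arcs whose sizes differ by at most one, with the larger arcs first. These arcs are the blocks of level $t$, and together they partition $R_t$. Write $B_t(i)$ for the one containing $i$.

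\item \emph{Weight the clusters.} Put $\omega_{i,0}=1$ and
\[
\omega_{i,t+1}=\frac{\omega_{i,t}\,|B_t(i)|}{|B_t(i)\cap R_{t+1}|}\quad(i\in R_{t+1}),\qquad
\omega^*_i=\frac{\omega_{i,s}\,|B_s(i)|}{|B_s(i)\cap S_s|}\quad(i\in S_s).
\]

\item \emph{Construct the synthetic controls.} For $i\in S_s$ and $j>s$ with $N_j>0$, the donor set is $D_{i,j}=B_t(i)\cap R_j$, where $t\le s$ is the largest level at which this set is nonempty. Put
\[
Z_{i,j}=\sum_{m\in D_{i,j}}v_{i,j,m}Y_{m,j},\qquad
v_{i,j,m}=\frac{\omega_{m,j}}{\sum_{m'\in D_{i,j}}\omega_{m',j}}.
\]

\item \emph{Average the comparisons.} If $n_s>0$, put
\[
\hat\beta_{s,j}=\sum_{i\in S_s}u_i\,(Y_{i,j}-Z_{i,j}),\qquad
u_i=\frac{\omega^*_i}{\sum_{i'\in S_s}\omega^*_{i'}}.
\]
\end{enumerate}

Ties in step 1 are broken by an independent random ranking of the clusters, drawn in advance and held fixed in the proofs. The same weights give estimators of the separate means:
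\[
\hat\mu^s_j=\sum_{i\in S_s}u_iY_{i,j},\qquad
\hat\mu^\infty_j=\frac{\sum_{m\in R_j}\omega_{m,j}Y_{m,j}}{\sum_{m\in R_j}\omega_{m,j}}.
\]
Throughout, $\hat\theta$ is a fixed linear combination of the $\hat\beta_{s,j}$, $\hat\mu^s_j$ and $\hat\mu^\infty_j$, and $\theta_W$ is the corresponding estimand \eqref{estimand}.

\subsubsection{Inferential procedure}

Permutation tests of a sharp null hypothesis remain exact when the whole construction is repeated for each permuted allocation. For large trials, Theorem \ref{efficient} and Corollary \ref{common}(a) justify Wald intervals for average effects.

\subsubsection{Computation}

The blocks and cluster weights take $O(JI\log I)$ operations. The estimate can be averaged over independent sets of random starts, or over all of them, to reduce or remove the auxiliary randomness. Averaging preserves convexity and unbiasedness and cannot increase the variance.

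\subsubsection{Selecting weights}

An overall estimate is $\sum w_{s,j}\hat\beta_{s,j}$, with weights that sum to one and express the estimand of interest. When the effect is assumed to be common to all periods and sequences, Corollary \ref{common} shows how to estimate the optimal combination without introducing bias. The coefficients of that combination may be negative.

The choice $L=\lfloor(I/\log I)^{1/(J+1)}\rfloor$ satisfies the conditions on $L$ in all our asymptotic results. Unbiasedness holds for every $L$.

\section{Results}\label{Results}

\subsection{Unbiasedness}

Let $i^*$ be a uniformly chosen member of $S_s$. With one cluster per sequence, it is simply the cluster that crosses over after period $s$. Theorem \ref{unbiased} shows that, for every $W$,
\[
E[Z_{i^*,j}\mid W]=\av{Y^\infty_j},\qquad E[\hat\beta_{s,j}\mid W]=\beta_{s,j}.
\]
With the new weights, the conclusions of Theorems 1 and 2 of \cite{KDL} thus hold over the randomization without symmetry, independence or large cluster sizes.

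\subsection{Variance}

Suppose that $J$ is fixed and that each sequence contains a fraction of the clusters bounded away from zero. For outcomes in $[0,1]$ and the above choice of $L$, Theorem \ref{oracle} gives, uniformly in $W$,
\[
I\,\V(\hat\theta\mid W)\le \inf_g I\,\V(\hat\theta_g\mid W)+O\big((\log I/I)^{1/(2J+2)}\big).
\]
The infimum is over all adjustments with a given Lipschitz constant, chosen with knowledge of $W$. It covers the optimal linear adjustment of \cite{RS} whenever the coefficients of that adjustment stay bounded.

For independent, identically distributed (i.i.d.) clusters, finite variances suffice. Theorem \ref{efficient} gives an explicit quantity $V_I$ such that every unbiased estimator has variance at least $V_I$, while $\V(\hat\theta)=V_I+o(1/I)$. For a single effect $E[Y_j^s-Y_j^\infty]$, writing $d_t(U)=E[U\mid H_t]-E[U\mid H_{t-1}]$,
\[
V_I=\sum_{t=1}^s\frac{E[d_t(Y^s_j-Y^\infty_j)^2]}{N_t}
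+\sum_{t=s+1}^j\frac{E[d_t(Y^\infty_j)^2]}{N_t}
+\frac{E[\V(Y^s_j\mid H_s)]}{n_s}.
\]
This is the form that the classical efficiency bound for monotone missing data \cite{RRZ} takes in our design. The contribution is its attainment by an exactly unbiased estimator with convex weights.

Each synthetic control is also an asymptotically optimal prediction for its own target. By Theorem \ref{predict}, it converges in mean square to the regression of $Y_j^\infty$ on the target's history. This holds even if the target is alone in its sequence.

\subsection{Bias of the least squares synthetic control}

Theorem \ref{bias} shows that the weights had to change. It applies to every rule for choosing among the minimizers of \eqref{MSPE} on the basis of the histories.

With one pre-intervention period and a nonconstant linear regression, symmetry of the history is necessary and sufficient for unbiasedness at all donor pool sizes. With $T$ periods, the worst-case bias under a linear regression has exact order $n^{-1}$ for $T\le3$ and $n^{-2/(T-1)}$ for $T\ge3$. For $T\ge6$, there is consequently a fixed distribution under which the least squares estimator has $I\times\text{mean squared error}\to\infty$. Nearest-neighbor matching has a similar dependence on dimension \cite{AI}.

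Without linearity, four periods already allow a bias approaching the whole range of the outcome, even for i.i.d.\ clusters. This strengthens the example of \cite{BISW}, in which the number of periods grows with the number of units.

\section{Discussion}\label{Discussion}

Exact minimization of pre-intervention error is incompatible with distribution-free unbiasedness. Convex weighting is compatible with it, and with full asymptotic efficiency. The rotated weights also recover the pre-intervention fit in the limit (Theorem \ref{predict}).

Unbiasedness holds at every sample size, but the variance guarantees need many clusters, and the proved rate deteriorates with $J$. We make no claim about relative power in small trials and report no simulations. Efficiency of the overall estimator with one cluster per sequence and growing $J$ is not established here.

Exact unbiasedness concerns linear contrasts, including contrasts of transformed cluster-level outcomes. For the odds ratio of two population means, the results apply asymptotically through the delta method.

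\appendix
\numberwithin{equation}{section}

\section{Proofs of unbiasedness}

The \emph{address} of a block is the list of arc numbers leading to it from level $0$. A \emph{cell} is a set $B\cap S_t$, where $B$ is a block of level $t$, and it has the address of $B$. The cells partition the clusters, and every block or pool is a union of cells. Let $\K$ be the array of cell sizes, indexed by address.

\begin{lemma}\label{counts}
The array $\K$ is independent of $W$. Given $(W,\K)$, the construction can be generated level by level as follows. The starts are independent and uniform. Then, given everything up to the formation of the level-$t$ blocks, the sets $B\cap S_t$ are independent simple random samples from these blocks, with the sizes prescribed by $\K$. Moreover, for the cell $A$ at any given address and every cluster $i$,
\begin{equation}\label{epsem}
P(i\in A\mid W,\K)=|A|/I.
\end{equation}
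\end{lemma}

\begin{proof}
Fix $W$ and reveal $S_0,S_1,\dots$ in order. The level-$t$ blocks are determined by $S_0,\dots,S_{t-1}$ and the starts up to level $t$, because $Y_{i,t}=Y^\infty_{i,t}$ on $R_t$. Given this information, $S_t$ is a simple random sample of size $n_t$ from $R_t$. Writing $k_B=|B\cap S_t|$, its probability factors as
\[
\binom{N_t}{n_t}^{-1}
=\left[\binom{N_t}{n_t}^{-1}\prod_B\binom{|B|}{k_B}\right]\prod_B\binom{|B|}{k_B}^{-1}.
\]
The bracket is the probability of the counts $(k_B)$. The sizes of the level-$t$ blocks are functions of the earlier counts. Hence the product of the brackets over $t$ depends only on $\K$, and is its probability. The remaining factors, together with the probabilities of the starts, give the stated conditional law.

For \eqref{epsem}, condition on $(W,\K)$. The level-$0$ block contains $i$ with probability one. Suppose that a block $B$ contains $i$ with probability $|B|/I$. Its cell and its pool are simple random samples from $B$, so they have the same property. An arc of length $k$ with a uniform start contains each member of a pool of size $M$ with probability $k/M$, whatever the circular order. The blocks at the next level therefore have the property too.
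\end{proof}

Call weights $\alpha_i$ \emph{count-determined} if $\alpha_i$ is a function of $\K$ and the address of the cell containing $i$. Summing \eqref{epsem} over cells gives, for every cluster-level variable $f$,
\begin{equation}\label{key}
E\Big[\sum_i\alpha_if_i\,\Big|\,W,\K\Big]=\Big(\sum_i\alpha_i\Big)\av f.
\end{equation}

\begin{theorem}\label{unbiased}
Assume only the setting of Section \ref{Setting}, and let $L\ge1$. Let $s<j$ satisfy $n_s>0$ and $N_j>0$, and let $i^*$ be uniform on $S_s$. Then
\[
E[Z_{i^*,j}\mid W,\K]=\av{Y^\infty_j},\qquad
E[\hat\beta_{s,j}\mid W,\K]=\beta_{s,j}.
\]
More generally, $E[\hat\theta\mid W,\K]=\theta_W$.
\end{theorem}

\begin{proof}
All targets in one cell $A\subseteq S_s$ have the same synthetic control, say $Z_{A,j}$. Whether a cluster is one of their donors, and the weight it then receives, depend only on $\K$ and the two cell addresses. The weights sum to one, and donors have $Y_{m,j}=Y^\infty_{m,j}$. Thus \eqref{key} gives $E[Z_{A,j}\mid W,\K]=\av{Y^\infty_j}$.

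Both $n_s^{-1}\sum_{i\in S_s}Z_{i,j}$ and $\sum_{i\in S_s}u_iZ_{i,j}$ are convex combinations of the $Z_{A,j}$ with coefficients determined by $\K$. They therefore have the same conditional mean. Finally, the weights in $\hat\mu^s_j$ and $\hat\mu^\infty_j$ are count-determined and sum to one, so \eqref{key} applies to these estimators as well. Linearity completes the proof.
\end{proof}

\begin{corollary}
Let the clusters have any joint distribution with $E[Y^\infty_{i,j}]=Y_{\cdot j}$ for all $i,j$. Then $E[Z_{i^*,j}]=Y_{\cdot j}$. If also $E[Y^s_{i,j}]=Y_{\cdot j}+\beta$ for all $i$ and $s<j$, then $\sum w_{s,j}\hat\beta_{s,j}$ is unbiased for $\beta$ whenever the $w_{s,j}$ are functions of $\K$ that sum to one.
\end{corollary}

\begin{proof}
Take expectations in Theorem \ref{unbiased}, using the independence of $W$ and $\K$.
\end{proof}

\begin{remark}
These proofs allow any circular order based on the histories $H_{i,t}$ in the pool or on baseline covariates. They also allow the number of arcs to depend on the level and the pool size. A small trial could, for example, split only once and order the clusters by their average past outcome.
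\end{remark}

\section{Variance of the estimators}

\subsection{Sizes and homogeneity of the blocks}

For $\kappa\in(0,1]$, put
\[
b=I\Big(\frac{\kappa}{4L}\Big)^J,\qquad \eta=\Big(\frac{2\log I}{b}\Big)^{1/2}.
\]
Let $G$ be the event, determined by $\K$, that every block $B$ at every level $t$ satisfies
\begin{equation}\label{good}
\left|\frac{|B\cap S_t|}{|B|}-\frac{n_t}{N_t}\right|\le\eta.
\end{equation}
In this appendix, $C$ and the constants in $O(\cdot)$ depend only on $J$, $\kappa$ and the coefficients defining $\hat\theta$.

\begin{lemma}\label{sizes}
Suppose that every nonzero $N_t$ is at least $\kappa I$ and that $\eta\le\kappa/2$. Then $P(G^c)\le2(J+1)I^{-3}$, and on $G$ every block has at least $b$ members.
\end{lemma}

\begin{proof}
The condition on $\eta$ gives $b\ge8\log I>2$. We show by induction that, if \eqref{good} holds below level $t$, the level-$t$ blocks have size at least $I(\kappa/4L)^t$. This is clear for $t=0$. Suppose it is true at level $t<J$, that \eqref{good} holds there, and that $N_{t+1}>0$. Each resulting pool has size
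\[
M\ge|B|(N_{t+1}/N_t-\eta)\ge\kappa|B|/2\ge2LI(\kappa/4L)^{t+1}\ge L.
\]
Its arcs have size at least $\lfloor M/L\rfloor\ge M/(2L)$, as required.

Given the block sizes, $|B\cap S_t|$ is hypergeometric. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} bounds the probability that \eqref{good} fails by $2\exp(-2\eta^2|B|)$. This is at most $2I^{-4}$ when $|B|\ge b$. Sum over the first level of failure and the at most $I$ blocks at that level.
\end{proof}

Define the within-block sum of squares and its normalized expectation by
\[
Q_t(f)=\sum_{B\text{ of level }t}\ \sum_{i\in B}(f_i-\av f_B)^2,\qquad
q_t(f)=I^{-1}E[Q_t(f)\mid W].
\]

\begin{lemma}\label{homog}
Let $g$ be a function of $H_t$.
\begin{enumerate}
\item[(a)] If the outcomes lie in $[0,1]$ and $g$ is $\ell$-Lipschitz in the Euclidean norm, then $q_t(g)\le t\ell^2/L$.
\item[(b)] If the clusters are i.i.d.\ and $E[g^2]<\infty$, then $E[q_t(g)]\to0$ as $L\to\infty$, uniformly in $I$ and the sequence sizes.
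\end{enumerate}
\end{lemma}

\begin{proof}
A pool of size $M\le L$ is cut into singletons. In any other pool, each arc has at most $2M/L$ members.

(a) At most one arc of a pool at level $u$ passes from the end of the ordering to its beginning. The ranges of $Y^\infty_u$ on the arcs thus sum to at most $2$. A variable with range $r\le1$ has variance at most $r/4$, so $Q_u(Y^\infty_u)\le I/L$. Next,
\[
\sum_{i\in B}(f_i-\av f_B)^2=\frac1{2|B|}\sum_{i,m\in B}(f_i-f_m)^2
\]
gives $Q_t(g)\le\ell^2\sum_{u=1}^tQ_t(Y^\infty_u)$. The blocks are nested, so $Q_t(Y^\infty_u)\le Q_u(Y^\infty_u)$, which proves (a).

(b) Partition each of the $t$ coordinate axes into $r$ intervals, and let $g'$ be constant on the resulting boxes. As the partitions vary, such functions are dense in $L^2$ of any probability measure on $\mathbb R^t$.

Call a block of level $u\ge1$ mixed if its values of $Y^\infty_u$ meet more than one interval. On each circle, at most $r$ adjacent pairs lie in different intervals, so at most $r$ arcs are mixed. Hence at most $2rI/L$ clusters lie in mixed blocks at each level. The function $g'$ is constant on a level-$t$ block unless that block or one of its ancestors is mixed. Therefore
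\[
E[q_t(g)]\le2E[(g-g')^2]+4tr\|g'\|_\infty^2/L.
\]
Let $L\to\infty$, and then let $g'\to g$ in $L^2$.
\end{proof}

\subsection{Fixed potential outcomes}

Define the cluster-level variables
\[
a_s=\sum_{j>s}c_{s,j}Y^s_j,\qquad
\psi_t=\sum_{s\ge t}a_s+\sum_{j\ge t}c_{\infty,j}Y^\infty_j,\qquad
e_t=a_t-\frac{n_t}{N_{t+1}}\psi_{t+1}\quad(t\in\T),
\]
where periods are indexed from $1$. Then $\theta_W=\av{\psi_0}$. Put $\Gamma=I^{-1}\sum_i\|W_i\|^2$.

\begin{theorem}\label{oracle}
Suppose that every nonzero $n_s$ is at least $\kappa I$ and that $\eta\le\kappa/2$. For every $W$ and all functions $g_t$ of $H_t$,
\begin{equation}\label{oracleineq}
I\,\V(\hat\theta\mid W)\le
\bigg\{\big(I\,\V(\hat\theta_g\mid W)\big)^{1/2}+C\Big(\sum_{t\in\T}q_t(g_t)\Big)^{1/2}\bigg\}^2+C\eta\Gamma.
\end{equation}
In particular, if all potential outcomes lie in $[0,1]$, then for every $\ell\ge0$,
\[
I\,\V(\hat\theta\mid W)\le\inf_{g}I\,\V(\hat\theta_g\mid W)+C\Big(\frac{\ell}{\sqrt L}+\frac{\ell^2}{L}+\eta\Big),
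\]
where the infimum is over $\ell$-Lipschitz functions $g_t$.
\end{theorem}

\begin{proof}
Condition on $W$ throughout, and at first also on a value of $\K$ in $G$. Each level-$t$ block then meets $S_t$ if $n_t>0$, and meets $R_{t+1}$ if $N_{t+1}>0$. For such a block $B$, let $\lambda_B=I^{-1}\sum_{i\in B}\omega_{i,t}$. Step 2 of the method conserves this total:
\[
\sum_{i\in B\cap S_t}\omega^*_i=I\lambda_B\quad(n_t>0),\qquad
\sum_{m\in B\cap R_j}\omega_{m,j}=I\lambda_B\quad(j>t,\ N_j>0).
\]
Thus the $\lambda_B$ sum to one at each nonempty level, and $\hat\beta_{s,j}=\hat\mu^s_j-\hat\mu^\infty_j$. Telescoping each estimated mean over the levels gives
\[
\hat\theta-\theta_W=\sum_{t\in\T}\ \sum_{B\text{ of level }t}\lambda_B
\Big(\av{a_t}_{B\cap S_t}-\av{a_t}_B+\av{\psi_{t+1}}_{B\cap R_{t+1}}-\av{\psi_{t+1}}_B\Big).
\]
Put $k_B=|B\cap S_t|$ and $e_B=a_t-k_B\psi_{t+1}/(|B|-k_B)$. Since $B\cap R_{t+1}$ is the complement of $B\cap S_t$ in $B$,
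\begin{equation}\label{mart}
\hat\theta-\theta_W=\sum_{t\in\T}\sum_B\lambda_B\big(\av{e_B}_{B\cap S_t}-\av{e_B}_B\big).
\end{equation}
By Lemma \ref{counts}, the terms at each level are independent and centered given the preceding construction. The variance formula for a simple random sample gives
\[
\V(\hat\theta\mid W,\K)=\sum_{t\in\T}E\bigg[\sum_B\frac{\lambda_B^2}{|B|-1}\Big(\frac1{k_B}-\frac1{|B|}\Big)
\sum_{i\in B}(e_{B,i}-\av{e_B}_B)^2\,\bigg|\,W,\K\bigg].
\]

Let $\gamma_t=1/n_t-1/N_t$, so that $I\gamma_t\le1/\kappa$. By \eqref{good},
\[
\lambda_B=\frac{|B|}{N_t}(1+O(\eta)),\qquad
\frac{k_B}{|B|-k_B}=\frac{n_t}{N_{t+1}}(1+O(\eta)).
\]
Also $1/|B|\le1/b\le\eta$. The coefficient of the inner sum of squares is therefore $(1+O(\eta))\gamma_t/N_t$. These sums of squares total at most $CI\Gamma$ at each level, and replacing $e_B$ by $e_t$ changes their total by at most $C\eta I\Gamma$. Hence, on $G$,
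\[
I\,\V(\hat\theta\mid W,\K)\le\sum_{t\in\T}\frac{I\gamma_t}{N_t}E[Q_t(e_t)\mid W,\K]+C\eta\Gamma.
\]

Off $G$, Jensen's inequality and \eqref{key} give $E[\hat\theta^2\mid W,\K]\le C\Gamma$. Lemma \ref{sizes} gives $IP(G^c)\le C\eta$. The conditional mean of $\hat\theta$ does not depend on $\K$, by Theorem \ref{unbiased}. Averaging over $\K$ therefore yields
\begin{equation}\label{within}
I\,\V(\hat\theta\mid W)\le\sum_{t\in\T}\frac{I\gamma_t}{N_t}E[Q_t(e_t)\mid W]+C\eta\Gamma.
\end{equation}

Now let $\sigma^2(f)=(I-1)^{-1}\sum_i(f_i-\av f)^2$. The algebra leading to \eqref{mart}, with one block per level, shows that
\[
\hat\theta_g-\theta_W=\sum_{t\in\T}\big(\av{e_t-g_t}_{S_t}-\av{e_t-g_t}_{R_t}\big).
\]
These terms are martingale differences, and the sample variance over the simple random sample $R_t$ is unbiased for $\sigma^2$. So
\begin{equation}\label{varg}
\V(\hat\theta_g\mid W)=\sum_{t\in\T}\gamma_t\,\sigma^2(e_t-g_t).
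\end{equation}
Since $Q_t(f)\le\sum_{i\in R_t}(f_i-\av f)^2$, we have
\[
N_t^{-1}E[Q_t(e_t-g_t)\mid W]\le\sigma^2(e_t-g_t).
\]
Also $N_t^{-1}E[Q_t(g_t)\mid W]\le q_t(g_t)/\kappa$. The function $Q_t^{1/2}$ is a seminorm, so Minkowski's inequality in \eqref{within} proves \eqref{oracleineq}.

For the last assertion, apply Lemma \ref{homog}(a) and expand the square. The choice $g=0$ shows that the infimum is at most $C$.
\end{proof}

\subsection{Efficiency}

For i.i.d.\ clusters, put $\theta=E[\psi_0]$ and
\[
\Delta_t=E[\psi_t\mid H_t]-E[\psi_t\mid H_{t-1}],\qquad \varepsilon_s=a_s-E[a_s\mid H_s].
\]
With terms for empty sets omitted, define
\[
\Lambda=\sum_{t\ge1}\av{\Delta_t}_{R_t}+\sum_s\av{\varepsilon_s}_{S_s},\qquad
V_I=\sum_{t\ge1}\frac{E[\Delta_t^2]}{N_t}+\sum_s\frac{E[\varepsilon_s^2]}{n_s}.
\]
For a cluster in $S_s$, the variables $\Delta_1,\dots,\Delta_s,\varepsilon_s$ are martingale differences. Hence $E[\Lambda]=0$ and $\V(\Lambda)=V_I$.

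\begin{theorem}\label{efficient}
Let the $W_i$ be i.i.d.\ with law $P$ and $E\|W_i\|^2<\infty$.
\begin{enumerate}
\item[(a)] Let $\tilde\theta$ be an estimator, possibly randomized, that is unbiased for $\theta$ under every square-integrable law and has finite variance under $P$. Then, for every $I$,
\[
\V(\tilde\theta)=V_I+E[(\tilde\theta-\theta-\Lambda)^2]\ge V_I.
\]
\item[(b)] Let $I\to\infty$ with $J$ and $P$ fixed. Suppose that each sequence is either always empty or has $n_s/I$ tending to a positive limit, that $L\to\infty$, and that $L^J\log I=o(I)$. Then
\[
\V(\hat\theta)=V_I+o(1/I),\qquad E[(\hat\theta-\theta-\Lambda)^2]=o(1/I),
\]
and $\sqrt I(\hat\theta-\theta)$ converges in distribution to $N(0,\lim IV_I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This is a Cram\'er--Rao argument. Replace $P$ by the law that first draws the control path $H_J$ and then draws the paths $Y^s=(Y^s_j)_{j>s}$ independently, each from its original conditional law given $H_s$. This changes neither the law of the observed data nor $\theta$, $\Delta_t$ or $\varepsilon_s$.

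Take bounded functions $h_t(H_t)$ and $k_s(H_s,Y^s)$ with $E[h_t\mid H_{t-1}]=0$ and $E[k_s\mid H_s]=0$. For small $|\delta|$,
\begin{equation}\label{tilt}
\prod_t(1+\delta h_t)\prod_s(1+\delta k_s)
\end{equation}
is a probability density relative to $P$. The observations of a cluster in $S_s$ then have likelihood ratio $(1+\delta k_s)\prod_{t\le s}(1+\delta h_t)$. The expectation of $\tilde\theta$ and the value of $\theta$ are thus polynomials in $\delta$. Equating their derivatives at zero gives
\begin{equation}\label{score}
E\bigg[\tilde\theta\,\Big(\sum_t\sum_{i\in R_t}h_{t,i}+\sum_s\sum_{i\in S_s}k_{s,i}\Big)\bigg]
=\sum_tE[\Delta_th_t]+\sum_sE[\varepsilon_sk_s].
\end{equation}
By truncating and recentering, let $h_t\to\Delta_t/N_t$ and $k_s\to\varepsilon_s/n_s$ in $L^2$. Then \eqref{score} becomes $\Cov(\tilde\theta,\Lambda)=V_I=\V(\Lambda)$, which proves (a).

(b) Put $\alpha_t=E[a_t\mid H_t]$ and $\phi_t=E[\psi_{t+1}\mid H_t]$, and choose $g_t=E[e_t\mid H_t]$. For $t\in\T$,
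\[
\av{g_t}_{S_t}-\av{g_t}_{R_t}
=\av{\alpha_t}_{S_t}-\av{\alpha_t}_{R_t}+\av{\phi_t}_{R_{t+1}}-\av{\phi_t}_{R_t}.
\]
For $t\notin\T$, the right side vanishes when terms for empty sets are omitted. Moreover $\alpha_0+\phi_0=\theta$, and $\alpha_t+\phi_t+c_{\infty,t}Y^\infty_t-\phi_{t-1}=\Delta_t$ for $t\ge1$. Substitution in \eqref{adjusted} gives $\hat\theta_g=\theta+\Lambda$, so $\V(\hat\theta_g)=V_I=O(1/I)$.

Both $\hat\theta$ and $\hat\theta_g$ have conditional mean $\theta_W$. Therefore
\[
\V(\hat\theta)-V_I=E[\V(\hat\theta\mid W)]-E[\V(\hat\theta_g\mid W)].
\]
Take expectations in \eqref{oracleineq}, using Cauchy--Schwarz for the cross term. Since $\eta\to0$ and $E[q_t(g_t)]\to0$ by Lemma \ref{homog}(b), this difference is at most $o(1/I)$. By Theorem \ref{unbiased}, part (a) applies to $\hat\theta$ and identifies the difference with $E[(\hat\theta-\theta-\Lambda)^2]$. Finally, $\Lambda$ is a sum over sequences of independent sums of i.i.d.\ terms, so the central limit theorem applies.
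\end{proof}

\begin{remark}
By \eqref{varg}, a fixed adjustment $g$ has variance $V_I+\sum_{t\in\T}\gamma_t\V(g_t-E[e_t\mid H_t])$. The asymptotic improvement over the best linear adjustment is therefore strict whenever some $E[e_t\mid H_t]$ is not almost surely affine.
\end{remark}

Let $\hat\mu$ be the vector of all the $\hat\mu^s_j$ and $\hat\mu^\infty_j$, and let $\mu=E[\hat\mu]$. For the estimand $c^\top\mu$, write $V_I=c^\top\Sigma_Ic$ with $\Sigma_I$ symmetric, and put $\Sigma=\lim I\Sigma_I$. A common effect, or an effect depending only on exposure time, restricts $\mu$ to a known subspace.

\begin{corollary}\label{common}
Assume the conditions of Theorem \ref{efficient}(b).
\begin{enumerate}
\item[(a)] The matrix $\Sigma$ can be estimated consistently.
\item[(b)] Suppose that $\Sigma$ is nonsingular and that $\mu$ lies in a known subspace $\mathcal M$. Let $\beta=c_0^\top\mu$ and $\mathcal C=c_0+\mathcal M^\perp$. Every estimator unbiased for $\beta$ throughout this model has variance at least $\min_{c\in\mathcal C}c^\top\Sigma_Ic$. There is an estimator $\hat\beta$, exactly unbiased throughout the model, such that $\sqrt I(\hat\beta-\beta)$ converges in distribution to $N(0,\min_{c\in\mathcal C}c^\top\Sigma c)$.
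\end{enumerate}
\end{corollary}

\begin{proof}
(a) We use the random-group method of survey sampling. Put $r=\lfloor\sqrt I\rfloor$. From each sequence draw $r$ disjoint random groups of size $\lfloor n_s/r\rfloor$. This gives $r$ i.i.d.\ trials of a common size $m\to\infty$. Compute $\hat\mu$ in each, with $L$ chosen for size $m$, and let $\hat\Sigma$ be $m$ times the sample covariance of the results. By Theorem \ref{efficient}(b), the errors multiplied by $\sqrt m$ converge in distribution to $N(0,\Sigma)$, with convergence of second moments. Their squared norms are thus uniformly integrable. The weak law for triangular arrays gives $\hat\Sigma\to\Sigma$ in probability.

(b) Split each sequence randomly into halves, giving two independent trials. In trial $k$, compute $\hat\mu^{(k)}$, $\hat\Sigma^{(k)}$, and the minimizer $\hat c^{(k)}$ of $c^\top\hat\Sigma^{(k)}c$ over $\mathcal C$. Replace $\hat c^{(k)}$ by $c_0$ if $\hat\Sigma^{(k)}$ is unavailable or singular, or if $\|\hat c^{(k)}\|>I$. Put
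\[
\hat\beta=\tfrac12\big(\hat c^{(2)\top}\hat\mu^{(1)}+\hat c^{(1)\top}\hat\mu^{(2)}\big).
\]
If the trial is too small to split, use $c_0^\top\hat\mu$. Every $c\in\mathcal C$ has $c^\top\mu=\beta$, so independence of the halves gives exact unbiasedness. Part (a), Theorem \ref{efficient}(b) and Slutsky's theorem give the limit.

For the lower bound, let $c_*$ minimize $c^\top\Sigma_Ic$ over $\mathcal C$, so that $\Sigma_Ic_*\in\mathcal M$. The matrix $\Sigma_I$ is nonsingular, because it and $\Sigma$ are positive combinations of the same positive semidefinite matrices. For each coordinate $p$ of $\mu$, take bounded approximations $h^p_t,k^p_s$ as in the proof of Theorem \ref{efficient}(a). In \eqref{tilt}, replace $\delta h_t$ and $\delta k_s$ by $\sum_p\delta_ph^p_t$ and $\sum_p\delta_pk^p_s$.

The Jacobian $A$ of $\delta\mapsto\mu$ at zero tends to $\Sigma_I$ as the approximations improve. The inverse function theorem then gives a curve $\delta(x)$ along which the mean vector is $\mu+x\Sigma_Ic_*\in\mathcal M$, with $\delta'(0)=A^{-1}\Sigma_Ic_*\to c_*$. Let $\tilde\beta$ be unbiased with finite variance. Differentiating its expectation along the curve and passing to the limit gives $\Cov(\tilde\beta,\Lambda)=c_*^\top\Sigma_Ic_*=\V(\Lambda)$, where $\Lambda$ corresponds to $c_*$. Cauchy--Schwarz completes the proof.
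\end{proof}

\subsection{Prediction for a single target}

\begin{theorem}\label{predict}
Fix $s<j$ and let the clusters be i.i.d. Let $I\to\infty$ with $n_s\ge1$, $N_j\ge\kappa I$, $L\to\infty$ and $L^j\log I=o(I)$. Let $U$ be a fixed square-integrable cluster-level variable, put $g=E[U\mid H_s]$, and let $i^*$ be uniform on $S_s$. Then
\[
E\bigg[\Big(\sum_mv_{i^*,j,m}U_m-g_{i^*}\Big)^2\bigg]\to0.
\]
\end{theorem}

For square-integrable outcomes, the choice $U=Y^\infty_j$ shows that $Z_{i^*,j}$ approaches the best predictor based on the target's history. The choices $U=Y^\infty_t$, $t\le s$, show that the expectation of \eqref{MSPE} at the rotated weights tends to zero.

\begin{proof}
Ending the trial at period $j$ and merging the later sequences does not change the donor weights. We may therefore take $J=j$, and Lemma \ref{sizes} applies. Let $B=B_s(i^*)$ and $Z(U)=\sum_mv_{i^*,j,m}U_m$. Given $\K$, the address of $B$ is drawn with probabilities $|B\cap S_s|/n_s$, independently of $W$ and of the memberships of the blocks. Condition on $\K$ and this address.

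Off $G$, Jensen's inequality and \eqref{key} bound the second moment in the theorem by $4E[U^2]$, and $P(G^c)\to0$. On $G$, the donor set is $B\cap R_j$. Telescoping gives
\[
Z(U)-\av U_B=\sum_{t=s}^{j-1}\ \sum_{B'\subseteq B\text{ of level }t}\frac{\lambda_{B'}}{\lambda_B}
\big(\av U_{B'\cap R_{t+1}}-\av U_{B'}\big).
\]
The coefficients sum to one at each level, and each pool has at least $b$ members. By Lemma \ref{counts} and \eqref{key}, this expression has second moment at most $jE[U^2]/b$.

The membership of $B$ depends on $W$ only through the histories $H_{i,s}$. Given these histories and that membership, the $U_i-g_i$ are independent and centered. Hence $\av{U-g}_B$ has second moment $E[(U-g)^2]/|B|\le E[U^2]/b$ on $G$.

Finally, remove the conditioning. Given $W$ and the level-$s$ blocks, $i^*$ is uniform on $R_s$. Thus
\[
E[(\av g_B-g_{i^*})^2]=(I/N_s)E[q_s(g)]\to0
\]
by Lemma \ref{homog}(b). The three differences add up to $Z(U)-g_{i^*}$, and $b\to\infty$.
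\end{proof}

\section{Bias of the least squares synthetic control}

Consider one target and $n$ donors. In this appendix, write $(X_k,Y_k)$, $k=0,\dots,n$, for their histories in $\mathbb R^T$ and their control outcomes in the period of interest. Index $0$ is the target. The pairs are i.i.d.\ and integrable. Let $v$ be any minimizer of \eqref{MSPE} chosen measurably from $X_0,\dots,X_n$, and put
\[
\mathrm{Bias}_n=E\Big[\sum_{k=1}^nv_kY_k\Big]-E[Y_0].
\]

\begin{theorem}\label{bias}
The following hold for every such choice of minimizer.
\begin{enumerate}
\item[(a)] Let $T=1$ and $E[Y\mid X]=\xi_0+\xi X$ with $\xi\ne0$. Then $\mathrm{Bias}_n=0$ for all $n$ if and only if the law of $X$ is symmetric about its mean.
\item[(b)] Let $d=\max(T,3)$. There are positive constants $c_T,C_T$ such that, for all $n\ge2$,
\[
c_T\,n^{-2/(d-1)}\le\sup|\mathrm{Bias}_n|\le C_T\,n^{-2/(d-1)}.
\]
The supremum is over laws with $X\in[0,1]^T$ and $E[Y\mid X]=\xi_0+\xi^\top X$, $\|\xi\|\le1$. For $T\ge3$, one fixed law, with $Y$ equal to the last coordinate of $X$, has bias of this order for all large $n$.
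\item[(c)] If $T\ge4$, the supremum of $\mathrm{Bias}_n$ over all laws on $[0,1]^{T+1}$ tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The point $\Pi=\sum_kv_kX_k$ is the projection of $X_0$ onto the convex hull of the donors, whichever minimizer is used. Under a linear regression,
\begin{equation}\label{linbias}
\mathrm{Bias}_n=\xi^\top E[\Pi-X_0].
\end{equation}

(a) Let $F$ be the distribution function of $X$. Here
\[
\Pi-X_0=\big(\min_{k\ge1}X_k-X_0\big)_+-\big(X_0-\max_{k\ge1}X_k\big)_+,
\]
and so
\begin{equation}\label{oned}
\mathrm{Bias}_n=\xi\int\big\{F(1-F)^n-F^n(1-F)\big\}\,dx.
\end{equation}
This vanishes by reflection if $X$ is symmetric.

Conversely, let $\nu$ be the image under $F$ of Lebesgue measure on $\{0<F<1\}$. It is the Stieltjes measure of the quantile function $F^{-1}$, and $u(1-u)\,\nu(du)$ is finite because $E|X|<\infty$. If \eqref{oned} vanishes for every $n\ge1$, this finite measure has the same moments as its reflection under $u\mapsto1-u$. Moments determine finite measures on $[0,1]$, so $\nu$ is invariant under the reflection. Hence $F^{-1}(u)+F^{-1}(1-u)$ is almost everywhere constant, and $X$ is symmetric.

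(b) The cube contains a ball and is contained in another. After translation and scaling, it suffices to work in the unit ball.

\emph{Upper bound.} We adapt the outer-sphere construction that Dudley \cite{Dudley} used to approximate convex sets. Take any $x_0,\dots,x_n$ in the unit ball, regarded as points of $\mathbb R^d$. Let $\delta_i$ be the distance from $x_i$ to the convex hull of the others. When $\delta_i>0$, let $\mathbf u_i$ be the unit vector from the projection toward $x_i$. Then $\mathbf u_i^\top(x_i-x_k)\ge\delta_i$ for all $k\ne i$.

Choose $\tau_i\ge1$ so that $z_i=x_i+\tau_i\mathbf u_i$ has norm $2$. If $i\ne k$ and $\delta_i,\delta_k>0$, then
\[
(z_i-z_k)^\top(x_i-x_k)\ge\|x_i-x_k\|^2+\delta_i+\delta_k\ge2\|x_i-x_k\|\sqrt{\delta_i+\delta_k}.
\]
Therefore $\|z_i-z_k\|\ge\sqrt{\delta_i}+\sqrt{\delta_k}$, and the caps $\{z:\|z\|=2,\ \|z-z_i\|<\sqrt{\delta_i}\}$ are disjoint. Since $\delta_i\le2$, each cap has area at least a constant times $\delta_i^{(d-1)/2}$. It follows that $\sum_i\delta_i^{(d-1)/2}\le C_d$. As $(d-1)/2\ge1$, Jensen's inequality gives
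\[
\frac1{n+1}\sum_i\delta_i\le\Big(\frac{C_d}{n+1}\Big)^{2/(d-1)}.
\]
By exchangeability, the same bound holds for $E\|\Pi-X_0\|$. Now apply \eqref{linbias}.

\emph{Lower bound.} Let $\mathbf e_1,\dots,\mathbf e_T$ be the coordinate vectors, and take $Y=\mathbf e_T^\top X$. First let $X=\mathbf e_T$ with probability $p=1/(n+1)$, and $X=0$ otherwise. By \eqref{oned}, for $n\ge2$,
\[
|\mathrm{Bias}_n|=p(1-p)^n(1-n^{1-n})\ge\frac1{2e(n+1)}.
\]
This handles $T\le3$, and any bounded range of $n$ when $T>3$.

Now let $T\ge3$. With probability $1/2$, draw $X$ uniformly from the atoms $\pm\mathbf e_k$, $k<T$. Otherwise draw it from normalized surface measure on
\[
A=\Big\{x:\|x\|=1,\ x_T>0,\ \sum_{k<T}|x_k|\le\tfrac12\Big\}.
\]
Let $\mathcal E$ be the event that every atom occurs among the donors. Its complement has probability exponentially small in $n$. Put $r=X_0-\Pi$. On $\mathcal E$, we have $r=0$ when $X_0$ is an atom.

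If $X_0=x\in A$ and $\mathcal E$ occurs, the projection inequality gives $\pm r_k\le r^\top\Pi\le r^\top x$ for $k<T$. With $\rho=\max_{k<T}|r_k|$, this implies $\rho\le r_Tx_T+\rho/2$. Thus $r_T\ge0$ and $\rho\le2r_T$, so $r_T\ge\|r\|/(2\sqrt T)$. All the points have norm one, and hence
\[
\|r\|\ge x^\top r\ge1-\max_{k\ge1}x^\top X_k=\tfrac12\min_{k\ge1}\|x-X_k\|^2.
\]
For $h<1$, a donor lies within distance $h$ of $x$ with probability at most a constant times $h^{T-1}$, uniformly in $x\in A$. Take $h$ to be a small constant times $n^{-1/(T-1)}$. With conditional probability at least $1/2$, no donor is that close. Since $\|r\|\le2$ always,
\[
-\mathrm{Bias}_n=E[r_T]\ge\frac{h^2}{4\sqrt T}\Big(\frac14-P(\mathcal E^c)\Big)-2P(\mathcal E^c),
\]
which has the required order.

(c) It suffices to construct a bounded example in $\mathbb R^4$, which can then be scaled, translated and padded with constant coordinates. Put $M=\lceil n^{2/3}\rceil$ and $\epsilon=n^{-1/4}$. For $k,l=1,\dots,M$, let
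\[
\mathbf p_k=\big(\cos\tfrac{2\pi k}M,\sin\tfrac{2\pi k}M,0,0\big),\qquad
\mathbf q_l=\big(0,0,\cos\tfrac{2\pi l}M,\sin\tfrac{2\pi l}M\big),
\]
and let $x_{k,l}=(1+\zeta)(\mathbf p_k+\mathbf q_l)/2$. Here $\zeta>0$ is chosen so that $(1+\zeta)(1+\cos(2\pi/M))<2$. Spread mass $\epsilon$ evenly over the $2M$ points $\mathbf p_k,\mathbf q_l$, and put $Y=1$ there. Spread the remaining mass evenly over the $M^2$ points $x_{k,l}$, and put $Y=0$ there.

Suppose that $X_0=x_{k,l}$ and that the donors include $\mathbf p_k$ and $\mathbf q_l$ but not $x_{k,l}$. Put $\mathbf u=\mathbf p_k+\mathbf q_l$. Every donor $x$ has $\mathbf u^\top x\le1$, with equality only at $\mathbf p_k$ and $\mathbf q_l$. The point $\mathbf u/2$ lies in the hull and on this supporting hyperplane, and $X_0-\mathbf u/2=\zeta\mathbf u/2$. Hence $\Pi=\mathbf u/2$, and every minimizer puts all its weight on copies of $\mathbf p_k$ and $\mathbf q_l$. The synthetic control then equals $1$. It is always nonnegative, and $E[Y]=\epsilon$, so
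\[
\mathrm{Bias}_n\ge(1-\epsilon)\Big(1-2e^{-\epsilon n/(2M)}-\frac n{M^2}\Big)-\epsilon\longrightarrow1.
\]
The bias cannot exceed $1$, which completes the proof.
\end{proof}

\begin{remark}
Unbiasedness with inverse-MSPE weights was not established in \cite{KDL}. Under symmetry, it follows from a reflection argument of the kind used in \cite{KH}. Condition on the allocation. Suppose that the clusters are independent and that each observed outcome vector is integrable and symmetric about $(Y_{\cdot j}+\beta1\{j>j_i\})_j$. Let the donor weights depend only on the function \eqref{MSPE}, as the minimizer of least norm does. Let the convex weights that combine the comparisons depend only on the minimized values. Reflecting every cluster about its center preserves the joint law and all these weights, and reverses the sign of every $Y_{i,j}-Z^{LS}_{i,j}-\beta$. The combined estimator is thus symmetric about $\beta$, and so unbiased.
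\end{remark}

\end{document}
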